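# A short proof of the Gaussian winding law for honeycomb dimers on the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boutillier and de Tilière proved that the winding number of a uniform dimer configuration on a large honeycomb torus converges to a two-dimensional discrete Gaussian. We give a short proof from first principles. Up to sign, the numbers of configurations with given winding are the coefficients of a single product. This product has a limit by dominated convergence, and two shift identities force the coefficients of the limit to be Gaussian. The proof needs neither Kasteleyn's four-term formula, nor the asymptotics of the partition function, nor any result from the theory of theta functions. It also gives a rate of convergence.

## 1. Introduction

### The theorem

Let $H$ be the regular hexagonal lattice with side 1, drawn with one family of edges horizontal. Let $H_{m,n}$ be its quotient by the translations $(3m,0)$ and $(0,\sqrt3\,n)$, where $3\mid n$. Fix a perfect matching $M_0$ of $H_{m,n}$ with $2mn/3$ edges in each of the three directions. The reference matching of [BT] is one example.

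For a perfect matching $M$, orient the edges of $M$ from white to black and those of $M_0$ from black to white. Their superposition $M\ominus M_0$ consists of doubled edges and oriented loops. Its homology class, in the basis given by the two translations, is $\operatorname{wind}(M)\in\mathbb Z^2$. Put

$$g_\rho(k,\ell)=e^{-\pi(k^2/\rho+\rho\ell^2)/2},\qquad Z_\rho=\sum_{(k,\ell)\in\mathbb Z^2}g_\rho(k,\ell).$$

**Theorem.** *Let $M$ be a uniformly random perfect matching of $H_{m,n}$. Let $m,n\to\infty$ with $3\mid n$ and $n/(\sqrt3\,m)\to\rho\in(0,\infty)$. Then for every $R>1$,*

$$\sup_{(k,\ell)\in\mathbb Z^2}R^{|k|+|\ell|}\,\Big|\,\mathbb P[\operatorname{wind}(M)=(k,\ell)]-\frac{g_\rho(k,\ell)}{Z_\rho}\Big|\longrightarrow0. \tag{1}$$

This contains the main theorem of Boutillier and de Tilière [BT, Theorems 1 and 2], which asserts convergence in distribution. It also contains their convergence of moment generating functions [BT, Corollary 6].

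### Previous proofs

The proof in [BT] writes a perturbed partition function as a signed sum of four Kasteleyn determinants [K]. It expands each one to constant order, which requires a study of the two complex branches of an algebraic function. It then recombines four products of Jacobi theta functions and applies a modular transformation.

Two later proofs cover much more general graphs.

- Kenyon, Sun and Wilson [KSW] treat periodic bipartite graphs on general tori. They expand a double product over the Fourier torus in terms of theta and eta functions. They then combine four such terms and analyse a perturbation of the weights.
- Dubédat and Gheissari [DG] treat Temperleyan graphs, including the honeycomb lattice. They use Temperley's bijection, Forman's formula, convergence of harmonic measure, and a heat kernel evaluation of twisted Laplacian determinants.

Related results are due to Dubédat [D] for Temperleyan isoradial graphs and to Berestycki, Laslier and Ray [BLR] for Riemann surfaces.

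### What is new

The contribution is the proof in Section 2. It uses only the expansion of a determinant, Taylor's formula, dominated convergence and Cauchy's inequalities. Three things make it short.

1. **One determinant suffices.** We extract its coefficients and take absolute values. There are no signs to determine and no terms to recombine.
2. **The partition function is never estimated.** We slice the torus in the direction where the eigenvalues are powers of a cosine, and divide by a constant that is never evaluated. No square root appears, and a telescoping product replaces the Euler–Maclaurin computations.
3. **The Gaussian comes from two first-order recurrences.** These replace the triple product identity, the theta recombination and the modular transformation.

We do not recover the generality of [KSW] or [DG]. Section 3, which is not needed for the Theorem, bounds the error in (1) and recovers the partition function asymptotics of [BT].

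Several ingredients are classical. The encoding by paths goes back to Wu [W]. The fact that the sign of a term depends only on its homology class underlies Kasteleyn's method [K]; the gcd form used below appears in [LWW]. Factoring out the large eigenvalues is standard [F, KW, BT]. Reading coefficients from a shift identity is the easy half of a classical proof of Jacobi's triple product identity. The other half, finding the constant, is unnecessary for a probability distribution. Everything used in Section 2 is proved there.

## 2. Proof of the Theorem

Let $N(k,\ell)$ be the number of perfect matchings with winding $(k,\ell)$. Put

$$\nu=\frac n3,\qquad q=e^{-2\pi/\rho},\qquad u(x)=2\cos\pi x,\qquad \lambda(x)=u(x/n)^{2m}.$$

For complex $s$, the symbol $q^s$ means $e^{-2\pi s/\rho}$. The function $\lambda$ is entire, even and $n$-periodic. Let $J$ be the set of the $n$ points of $\mathbb Z+\frac12$ in $(-n/2,n/2]$.

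### Step 1. A product formula

**Lemma 1.** *For all $w,\theta\in\mathbb C$, with signs independent of $w$ and $\theta$,*

$$\sum_{k,\ell}\pm N(k,\ell)\,w^{2\nu+k}e^{2\pi i\ell\theta}=\prod_{j\in J}\big(1+w\lambda(j+\theta)\big). \tag{2}$$

*Proof.* Exchanging the two colours negates the winding. Since $g_\rho$ is even, we may fix the convention that the left ends of horizontal edges are black.

*Matchings are families of cycles.* Contract each horizontal edge to a point, and direct the other edges from left to right. This gives a directed graph with vertices $(t,h)$, where $t\in\mathbb Z/2m\mathbb Z$ is the column and $h\in(\mathbb Z+\frac t2)/n\mathbb Z$ is the height. Its arcs are

$$(t,h)\to(t+1,h\pm\tfrac12).$$

A perfect matching either contains a given horizontal edge, or covers its ends by one incoming and one outgoing arc. So perfect matchings correspond bijectively to families of vertex-disjoint directed cycles.

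The family of $M$ has homology class $(p,\ell)$, where $p$ is the number of its vertices in each column, and $2n\ell$ is the number of up arcs minus the number of down arcs. For $M_0$ this class is $(2\nu,0)$. The cycles are the loops of $M\ominus M_*$, where $M_*$ consists of all the horizontal edges. Subtracting the two classes gives

$$\operatorname{wind}(M)=(p-2\nu,\ell).$$

*The class determines the number of cycles.* If $p=0$ there are none. Otherwise lift the cycles to paths in the plane. Let $\dots<h_0<h_1<\cdots$ be their heights in column 0, so that $h_{i+p}=h_i+n$. The paths do not cross, so following them for $2m$ steps sends $h_i$ to $h_{i+s}$ for some fixed $s$. The total vertical displacement is

$$n\ell=\sum_{i=1}^p(h_{i+s}-h_i)=ns.$$

Hence the cycles correspond to the orbits of $i\mapsto i+\ell$ on $\mathbb Z/p\mathbb Z$, and there are $\gcd(p,\ell)$ of them.

*One determinant, computed twice.* Put $\varphi=\theta+\frac12$. Give up arcs the weight $e^{i\pi\varphi/n}$ and down arcs the weight $e^{-i\pi\varphi/n}$, with an extra factor $-w$ on arcs leaving column 0. Let $A$ be the weighted adjacency matrix.

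In the permutation expansion of $\det(I-A)$, each family of disjoint cycles contributes its weight times $(-1)^{\#\text{cycles}}$. A family of class $(p,\ell)$ therefore contributes

$$(-1)^{\gcd(p,\ell)+p+\ell}\,w^pe^{2\pi i\ell\theta}.$$

So $\det(I-A)$ is the left side of (2).

For an integer $0\le j<n$, let $e_{t,j}$ be the function equal to $e^{2\pi ijh/n}$ on column $t$ and to zero elsewhere. These functions form a basis, and

$$Ae_{t+1,j}=u\Big(\frac{j+\varphi}{n}\Big)e_{t,j},$$

with an extra factor $-w$ when $t=0$. In this basis $A$ splits into $n$ weighted cycles of length $2m$. Thus $\det(I-A)=\prod_{j=0}^{n-1}(1+w\lambda(j+\varphi))$, which is the right side of (2) by periodicity. ∎

### Step 2. The limit of the product

Exactly $2\nu$ of the numbers $\lambda(j)$, $j\in J$, exceed 1, namely those with $|j|<\nu$. Put

$$G(\theta)=\prod_{|j|<\nu}\lambda(j+\theta),\qquad F_n(w,\theta)=\sum_{k,\ell}\pm\frac{N(k,\ell)}{G(0)}\,w^ke^{2\pi i\ell\theta},$$

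with the signs of (2). From now on $j$ ranges over $J$. Dividing (2) by $w^{2\nu}G(0)$ gives

$$F_n(w,\theta)=\frac{G(\theta)}{G(0)}\ \prod_{|j|>\nu}\big(1+w\lambda(j+\theta)\big)\prod_{|j|<\nu}\Big(1+\frac1{w\lambda(j+\theta)}\Big). \tag{3}$$

For bounded $\theta$ and large $n$, no $\lambda(j+\theta)$ with $|j|<\nu$ vanishes.

**Lemma 2.** *Uniformly on compact subsets of $\mathbb C^*\times\mathbb C$,*

$$F_n(w,\theta)\longrightarrow F(w,\theta):=q^{\theta^2}\,T(wq^{\theta})\,T(wq^{-\theta}),$$

*where*

$$T(y)=\prod_{r=\frac12,\frac32,\dots}(1+q^ry)(1+q^r/y).$$

*Proof.* All estimates are uniform for $(w,\theta)$ in a fixed compact set. We have $u(\frac13)=1$ and $u'(\frac13)=-\sqrt3\pi$. Hence, uniformly for bounded complex $s$,

$$\lambda(\nu+s)=\Big(1-\frac{\sqrt3\pi s}{n}+O(n^{-2})\Big)^{2m}\longrightarrow q^s. \tag{4}$$

*The prefactor.* The function $\log u$ is even and holomorphic near $[-\frac13,\frac13]$. So

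$$L(\theta)=2m\sum_{|j|<\nu}\Big[\log u\Big(\frac{j+\theta}n\Big)-\log u\Big(\frac jn\Big)\Big]$$

is a logarithm of $G(\theta)/G(0)$. It is even and vanishes at 0. On any fixed disc its third derivative is $O(m\cdot n\cdot n^{-3})=O(1/n)$. By Taylor's formula,

$$L(\theta)=b_n\theta^2+O(1/n)$$

for some number $b_n$. At $\theta=1$ the sum telescopes, and (4) gives

$$L(1)=\log\frac{\lambda(\nu+\frac12)}{\lambda(\nu-\frac12)}\longrightarrow\log q.$$

Hence $b_n\to\log q$, and $G(\theta)/G(0)\to q^{\theta^2}$.

*The two products.* Fix $r\in\{\frac12,\frac32,\dots\}$. By (4) and the evenness of $\lambda$:

- the factors of (3) with $j=\pm(\nu+r)$ tend to $1+q^r\,wq^{\pm\theta}$;
- the factors of (3) with $j=\pm(\nu-r)$ tend to $1+q^r/(wq^{\pm\theta})$.

These are exactly the factors of $T(wq^\theta)T(wq^{-\theta})$, so it remains to find a summable bound.

Write $|j|=\nu+\sigma r$ with $\sigma=\pm1$ and $r>0$. On $[0,\frac12]$ the function $u$ decreases from 2 to 0, and it crosses 1 at $\frac13$ with nonzero slope. So there is an absolute constant $c_0>0$ with

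$$0\le u(j/n)^\sigma\le1-c_0r/n.$$

Replacing $j$ by $j+\theta$ changes $u(j/n)^\sigma$ by $O(1/n)$, uniformly in $j$; for $\sigma=-1$ this uses $u(j/n)\ge1$. Since $m/n$ has a positive limit, there are constants $C,c>0$ such that, for large $n$,

$$|\lambda(j+\theta)^\sigma|\le\big(1-c_0r/n+O(1/n)\big)^{2m}\le Ce^{-cr}. \tag{5}$$

Each $r$ occurs at most four times. Dominated convergence for products finishes the proof. ∎

### Step 3. Two shifts give the Gaussian

The $F_n$ are Laurent polynomials in $w$ and $z=e^{2\pi i\theta}$. By Lemma 2 they converge locally uniformly for $(w,z)\in(\mathbb C^*)^2$. Their limit therefore has a Laurent expansion

$$F(w,\theta)=\sum_{k,\ell}a(k,\ell)\,w^ke^{2\pi i\ell\theta}.$$

Shifting the index in the product defining $T$ gives

$$T(qy)=\frac{1+q^{-1/2}/y}{1+q^{1/2}y}\,T(y)=\frac{T(y)}{q^{1/2}y}.$$

Also $q^{\pm i\rho/2}=-1$. Substituting these two facts into the definition of $F$ gives, respectively,

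$$F(q^{1/2}w,\theta+\tfrac12)=q^{-1/4}w^{-1}F(w,\theta),\qquad F(-w,\theta+\tfrac{i\rho}2)=e^{\pi\rho/2}e^{-2\pi i\theta}F(w,\theta).$$

Comparing coefficients of $w^ke^{2\pi i\ell\theta}$, we get

$$a(k+1,\ell)=(-1)^\ell e^{-\pi(2k+1)/(2\rho)}a(k,\ell),\qquad a(k,\ell+1)=(-1)^ke^{-\pi\rho(2\ell+1)/2}a(k,\ell).$$

It follows that

$$|a(k,\ell)|=\kappa\,g_\rho(k,\ell),\qquad\text{where }\kappa=|a(0,0)|.$$

Since $F(1,0)>0$, we have $\kappa>0$.

Now fix $R>1$. Let $\varepsilon_n$ be the maximum of $|F_n-F|$ on the four tori $|w|=R^{\pm1}$, $|z|=R^{\pm1}$. By Lemma 2, $\varepsilon_n\to0$. Cauchy's inequalities bound the $(k,\ell)$ coefficient of $F_n-F$ by $\varepsilon_nR^{-|k|-|\ell|}$. Passing to absolute values of the coefficients removes the signs:

$$\Big|\frac{N(k,\ell)}{G(0)}-\kappa\,g_\rho(k,\ell)\Big|\le\varepsilon_nR^{-|k|-|\ell|}\qquad\text{for all }(k,\ell)\in\mathbb Z^2. \tag{6}$$

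Summing (6) shows that the total number of matchings is $G(0)\big(\kappa Z_\rho+O(\varepsilon_n)\big)$. Divide $N(k,\ell)$ by this number. Since $R^{|k|+|\ell|}g_\rho(k,\ell)$ is bounded, the left side of (1) is $O(\varepsilon_n)$. This proves the Theorem. ∎

## 3. Two complements

### Rate of convergence

**Proposition 3.** *For fixed $\rho$ and $R$, the left side of (1) is $O(\delta)$, where*

$$\delta=\frac1n+\Big|\frac n{\sqrt3\,m}-\rho\Big|.$$

No rate is stated in [BT]. The general expansion in [KSW, Theorem 1] is stated with an error term of order $n^{-2/5}$ away from its zeros.

*Proof.* By Step 3 it suffices to show that $F_n-F=O(\delta)$ on compact sets. For $|s|\le2\delta^{-1/2}\le2\sqrt n$, Taylor's formula for $\log u$ at $\frac13$ sharpens (4) to

$$\lambda(\nu+s)=q^s\exp\big(O(\delta(1+|s|^2))\big).$$

Hence $b_n=\log q+O(\delta)$, and the prefactor in (3) is $q^{\theta^2}+O(\delta)$.

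Each factor of (3) with $r\le\delta^{-1/2}$ differs from its limit by $O(\delta(1+r^2)q^r)$. These errors sum to $O(\delta)$, and all partial products are bounded by (5). The factors with $r>\delta^{-1/2}$ have product $1+O(\delta)$, in (3) by the bound (5), and in $F$ by the decay of $q^r$. ∎

### The partition function

The proof of the Theorem never evaluates $G(0)$ or $\kappa$. Evaluating them recovers the expansion from which [BT] deduce their theorem. Only here do we quote two classical identities [WW, Chapter 21]. With

$$\Pi(x)=\prod_{d\ge1}(1-x^d),\qquad \eta(it)=e^{-\pi t/12}\,\Pi(e^{-2\pi t}),$$

they are Jacobi's triple product identity and the transformation law of $\eta$:

$$T(y)=\Pi(q)^{-1}\sum_{d\in\mathbb Z}q^{d^2/2}y^d,\qquad\eta(i/\rho)=\sqrt\rho\;\eta(i\rho).$$

**Proposition 4.** *Let $\mathsf f=-2\int_{-1/3}^{1/3}\log u(x)\,dx$. In the limit of the Theorem, for all $\alpha,\beta\in\mathbb R$,*

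$$\sum_{k,\ell}N(k,\ell)\,e^{-\pi(\alpha k+\beta\ell)}\sim\frac{e^{-mn\mathsf f}}{\sqrt{2\rho}\;\eta(i\rho)^2}\sum_{k,\ell}g_\rho(k,\ell)\,e^{-\pi(\alpha k+\beta\ell)}.$$

*Proof.* By (6) with $R$ large, the statement holds with $\kappa G(0)$ as the prefactor.

By the triple product identity, the coefficient of $w^0$ in $F$ is $\Pi(q)^{-2}\sum_dq^{(d+\theta)^2}$. Integrating over $\theta\in[0,1]$ gives

$$\kappa=\Pi(q)^{-2}\int_{\mathbb R}q^{t^2}dt=\Pi(q)^{-2}\sqrt{\rho/2}.$$

The midpoint rule with its first correction term gives

$$\log G(0)=-mn\mathsf f-\frac{m}{12n}\Big[\frac{u'}u\Big]_{-1/3}^{1/3}+o(1)=-mn\mathsf f+\frac\pi{6\rho}+o(1).$$

So $\kappa G(0)\sim e^{-mn\mathsf f}\sqrt{\rho/2}\;\eta(i/\rho)^{-2}$, and the transformation law finishes the proof. ∎

By Jensen's formula, $\mathsf f$ is the free energy of [BT, equation (1)]. Proposition 4 is thus [BT, Theorem 4], apart from a factor $(-1)^{mn}$ printed there, which should be omitted because the partition function is positive.
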